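\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pb}{Problem}
\newtheorem*{ta}{Theorem A}
\newtheorem*{tb}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\br}{\underline{r}}
\newcommand{\bs}{\underline{s}}
\newcommand{\crk}{\mathrm{cr}}
\newcommand{\bcr}{\underline{\mathrm{cr}}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

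\title{Tensor rank, apolarity and matrix factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that tensor rank and border rank are not multiplicative under the tensor
product with a matrix, and that they fail to be so as badly as possible: the product of any tensor
with a large matrix has rank within a constant factor of its largest flattening.
We also determine the exact asymptotic behaviour of the border rank of this product, for every smooth
projective variety. It is that of the border cactus rank, and it equals the best lower bound
which follows from the axioms of matrix rank.
\end{abstract}
\maketitle

\section{Introduction}

Let $T\in V_1\otimes\dotsb\otimes V_d$ be a tensor of order $d$ over $\CC$, and let $r(T)$ and
$\br(T)$ be its rank and its border rank. If $S$ is a tensor of order $e$, then $T\otimes S$ is a tensor of
order $d+e$, and multiplying two decompositions gives $r(T\otimes S)\le r(T)r(S)$, and likewise for $\br$.

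The question of when equality holds has been considered by several authors. Christandl, Jensen and
Zuiddam \cite{CJZ} found that it can fail for the rank, and Christandl, Gesmundo and Jensen \cite{CGJ}
that it can fail for the border rank; see also \cite{BBGOV}. In the examples of \cite{CJZ} and \cite{CGJ}
both factors have order at least three. The first case, in which $S$ is a matrix, was left open:
it is shown in \cite{CJZ} that the rank is then multiplicative if $T$ is a matrix pencil.
In the same paper it is asked whether the asymptotic rank is multiplicative.

In this paper we settle the case of a matrix factor. We can assume that $S$ is the identity
matrix $I_N$. For $J\subset\{1,\dotsc,d\}$ we have the flattening
$T_J\colon\bigotimes_{i\in J}V_i^*\to\bigotimes_{i\notin J}V_i$, and we put
\begin{equation*}
\rho(T):=\max_J\rk T_J,\qquad \ell(T):=\sum_J\rk T_J\le 2^d\rho(T).
\end{equation*}
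The number $\ell(T)$ is the length of the apolar Artinian Gorenstein ring of $T$, viewed as a form of
degree $d$. This ring does not give a decomposition of $T$, since it is not reduced. It does give one of
$T\otimes I_N$:

\begin{ta}
For every tensor $T$,
\begin{equation*}
\rho(T)\le\lim_{N\to\infty}\frac{\br(T\otimes I_N)}{N}\le\lim_{N\to\infty}\frac{r(T\otimes I_N)}{N}\le\ell(T).
\end{equation*}
In particular, if $T$ is a general $m\times m\times m$ tensor, then $r(T)\ge\br(T)\ge m^2/3$, while
$r(T\otimes I_N)\le(6m+2+o(1))N$.
\end{ta}

Thus a large matrix factor erases, up to a constant which depends only on the order, the whole difference
between the rank and the flattening bound. When the two indices of the matrix are merged with indices of $T$,
savings are known from rectangular matrix multiplication, see \cite{BD}. These do not apply here, because
merging indices can lower the rank.

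The first limit can be described exactly, and for this we replace the Segre variety with any
smooth variety $X\subset\p(W)$. Recall that a \emph{linear rank method} is a linear map $\phi\neq0$ from $W$
to a space of matrices. If $k$ is the largest rank of $\phi$ on the cone over $X$, then
$\br(F)\ge\rk\phi(F)/k$ for all $F\in W$. The reach of these methods has been studied in \cite{EGOW},
\cite{Ga}, \cite{Bu} and \cite{Lo}. In particular, Buczy\'nski \cite{Bu} showed that they never
exceed the border cactus rank $\bcr(F)$. We call \emph{rank function} any function on matrices with entries in
$W$ which obeys the same formal rules as $\rk\phi/k$ (Definition~\ref{df:rk}).

\begin{tb}
Let $X\subset\p(W)$ be a smooth, irreducible, non-degenerate projective variety. For every $F\in W$,
\begin{equation*}
\lim_{N\to\infty}\frac{\br(F\otimes I_N)}{N}=\lim_{N\to\infty}\frac{\bcr(F\otimes I_N)}{N}=\max_\mu\mu(F),
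\end{equation*}
where $\mu$ varies among the rank functions for $X$.
\end{tb}

So the cactus barrier holds for \emph{every} lower bound for the border rank, linear or not, which is multiplied by $N$
on passing from $F$ to $F\otimes I_N$. Conversely, once stabilised, this barrier is attained at every point by a rank function.

Then, in Subsection~\ref{ssec:low}, we compute the limit in two cases. For a general $3\times3\times3$ tensor we find
$\br(T\otimes I_N)=\lceil 9N/2\rceil$, so that multiplicativity of the border rank fails already for $N=2$
(Proposition~\ref{prop:333}). For a linearly normal curve of genus $g\ge2$ and degree $d\ge4g-2$ the limit is
$\min\{\br(F),\frac d2-g+1\}$ for every $F$ (Proposition~\ref{prop:curves}). In both cases the maximum in
Theorem~B is attained by a linear rank method.

We do not decide whether the asymptotic rank is multiplicative. However, in Subsection~\ref{ssec:asy} we deduce from Theorem~A that this
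question of \cite{CJZ} is equivalent to the asymptotic rank conjecture for tensors of all orders. A positive answer, even
just for a tensor of order three and a matrix, would imply that the exponent of matrix multiplication is $2$.

Nor do we know whether, in general, the rank functions of Theorem~B can be replaced by linear rank methods.
By the barrier of Lovitz \cite{Lo}, this would bound the first limit in Theorem~A by $2m-1$ for all
$m\times m\times m$ tensors. We therefore leave open the following:

\begin{pb}
Is the maximum in Theorem~B always the supremum of the bounds given by linear rank methods?
\end{pb}

\section{Apolarity and matrices of functions}

\subsection{Ranks}
Let $X\subset\p(W)$ be an irreducible non-degenerate projective variety and let $\hX\subset W$ be its affine cone.
The \emph{rank} $r(F)$ of $F\in W$ is the least number of elements of $\hX$ whose sum is $F$. The
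\emph{cactus rank} $\crk(F)$ is the least length of a finite subscheme $Z\subset X$ whose linear span
$\gen{Z}\subset W$ contains $F$; see \cite{BB}, \cite{BR}. The \emph{border} ranks $\br(F)$ and $\bcr(F)$ are the least integers
$k$ such that $F$ lies in the Zariski closure of $\{r\le k\}$ and of $\{\crk\le k\}$, respectively.

A \emph{$W$-matrix} is a matrix with entries in $W$, that is, an element of $W\otimes\CC^a\otimes\CC^b$.
We also regard it as a linear map from $W^*$ to scalar matrices, and we allow the empty matrix.
Its four ranks are taken with respect to $X\times\p^{a-1}\times\p^{b-1}$. We write $M\oplus M'$ for the block diagonal
sum, so that $F\otimes I_N=F^{\oplus N}$. If $X$ is a Segre variety, these are the ranks considered in the Introduction.

We say that $M$ is a \emph{restriction} of $M'$ if $M=PM'Q$ for some scalar matrices $P,Q$. We write $M\preceq M'$ if $M$ lies
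in the Zariski closure of the restrictions of $M'$. The relation $\preceq$ is transitive and compatible with $\oplus$.
The rank does not increase under restriction, and the border rank does not increase under $\preceq$. Rescaling rows and columns, we see that
\begin{equation}\label{eq:tri}
M\oplus M'\preceq\begin{pmatrix}M&M''\\0&M'\end{pmatrix}.
\end{equation}
Since $r$ and $\br$ are subadditive, Fekete's Lemma gives the limits
\begin{equation*}
s(M):=\lim_N\frac{r(M^{\oplus N})}{N},\qquad \bs(M):=\lim_N\frac{\br(M^{\oplus N})}{N},
\end{equation*}
and each of them is also the infimum over $N$. Both are subadditive for $+$ and for $\oplus$, and
$\bs(M^{\oplus k})=k\,\bs(M)$.

\subsection{Apolarity}
For $f\in\CC[\xi_1,\dotsc,\xi_n]$, let $\ell(f)$ be the dimension of the space spanned by $f$ and by its partial derivatives
of all orders. This is the length of the apolar ring of $f$. We need Macaulay's duality in the following form
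(see \cite{IK}, and \cite{BR} for its use with the cactus rank).

\begin{lem}\label{lem:mac}
Let $B$ be a quotient of $\CC[[t_1,\dotsc,t_n]]$ of finite dimension and let $\lambda\in B^*$. Then there is a polynomial $f$ with
$\ell(f)\le\dim B$ such that $\lambda(u)=(f(\de)u)(0)$ for all $u$, where $\de_i=\de/\de t_i$.
\end{lem}
\begin{proof}
The functionals which vanish on a power of the maximal ideal correspond bijectively to polynomials $f$ by the given formula.
If $f$ corresponds to $\lambda$, then $\de f/\de\xi_i$ corresponds to $u\mapsto\lambda(t_iu)$, which again belongs to $B^*$.
Hence all the derivatives of $f$ correspond to elements of $B^*$.
\end{proof}

Let $f_1,\dotsc,f_{\ell(f)}$ be a basis of the space of derivatives of $f$. By Taylor's formula there are polynomials $g_a$ such that
\begin{equation}\label{eq:tay}
f(\xi+\eta)=\sum_{a=1}^{\ell(f)}g_a(\xi)f_a(\eta).
\end{equation}
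This gives a form of the Leibniz rule in which the function $u$ is differentiated on one side, and is only used as a multiplier on the other.

\begin{lem}\label{lem:leib}
Let $A$ be a commutative $\CC$-algebra with commuting derivations $\de_1,\dotsc,\de_n$. Then, for all $u,h\in A$,
\begin{equation*}
\bigl(f(\de)u\bigr)\cdot h=\sum_{a=1}^{\ell(f)}g_a(\de)\bigl(u\cdot f_a(-\de)h\bigr).
\end{equation*}
\end{lem}
\begin{proof}
The operators $\alpha_i:=\de_i\otimes1$ and $\beta_i:=1\otimes\de_i$ on $A\otimes A$ commute, so \eqref{eq:tay} gives
$f(\alpha)=\sum_ag_a(\alpha+\beta)f_a(-\beta)$. Apply this to $u\otimes h$, and then apply the multiplication
$A\otimes A\to A$, which carries $\alpha_i+\beta_i$ to $\de_i$.
\end{proof}

\subsection{Multiplication matrices}
Let $U$ be an irreducible affine variety with coordinate ring $A$. We fix finitely many generators of $A$, and we denote by $A_j$ the span of
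the monomials of degree at most $j$ in them. Since $\dim A_j$ is a polynomial in $j$ for $j\gg0$, for every $c$ we have
\begin{equation}\label{eq:fol}
\lim_{j\to\infty}\frac{\dim A_{j+c}}{\dim A_j}=1.
\end{equation}

Let $\Phi$ be a morphism from $U$ to the space of $W$-matrices of size $a\times b$. Each $w\in W^*$ gives a matrix $w(\Phi)$ with
entries in $A$. Given a finite dimensional subspace $H\subset A$, we choose a finite dimensional $H'\subset A$ such that
$w(\Phi)H^b\subset H'^a$ for all $w$.

\begin{df}
The \emph{multiplication matrix} $\Phi_H$ is the $W$-matrix which corresponds to the linear map
$W^*\to\Hom(H^b,H'^a)$ sending $w$ to the multiplication by $w(\Phi)$.
\end{df}

Different choices of $H'$, or of bases, give matrices which are restrictions of each other. The next lemma is the classical
multiplication by evaluation and interpolation.

\begin{lem}\label{lem:int}
If $\gamma\colon U\to\hX$ is a morphism, then $r(\gamma_H)\le\dim H'$.
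\end{lem}
\begin{proof}
Since $A$ is reduced, there are points $p_i\in U$ whose evaluations form a basis of $H'^*$. If $\{e_i\}$ is the dual basis, then
$w(\gamma)h=\sum_iw(\gamma(p_i))\,h(p_i)\,e_i$ for all $w\in W^*$ and $h\in H$.
\end{proof}

\begin{lem}\label{lem:tri}
For every $p\in U$, some restriction of $\Phi_H$ is block triangular, with $\dim H$ diagonal blocks equal to $\Phi(p)$.
\end{lem}
\begin{proof}
Let $\mm\subset A$ be the ideal of $p$, and write $H\cap\mm^k=B_k\oplus(H\cap\mm^{k+1})$. By Krull's Intersection Theorem,
$H=\bigoplus_kB_k$. As $B_k\cap\mm^{k+1}=0$, there is a linear map $\pi_k\colon A\to B_k$ which is the identity on $B_k$ and
vanishes on $\mm^{k+1}$. For $u\in A$ and $h\in B_l$ we have $\pi_k(uh)=0$ if $l>k$, and $\pi_k(uh)=u(p)h$ if $l=k$.
It is then enough to compose $\Phi_H$ with $(\pi_k)_k$ in each of the $a$ components.
\end{proof}

All our asymptotic upper bounds come from the following:

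\begin{prop}\label{prop:main}
Let $\gamma\colon U\to\hX$ be a morphism, let $\de_1,\dotsc,\de_n$ be commuting derivations of $A$, and let $f$ be a polynomial.
Let $\Phi:=f(\de)\gamma\colon U\to W$ be obtained by applying $f(\de)$ to the coordinates of $\gamma$. Then
\begin{equation*}
\bs(\Phi(p))\le\ell(f)\qquad\text{for all }p\in U.
\end{equation*}
If $\Phi$ is constant, then also $s(\Phi(p))\le\ell(f)$.
\end{prop}
\begin{proof}
There is an integer $c$ such that the operators $f_a(-\de)$, $g_a(\de)$ and the multiplications by the functions $w(\gamma)$
send $A_j$ into $A_{j+c}$ for all $j$; for the differential operators this follows from the Leibniz rule.
Lemma~\ref{lem:leib}, applied to $u=w(\gamma)$, says that
\begin{equation*}
\Phi_{A_j}=\sum_{a=1}^{\ell(f)}P_a\,\gamma_{A_{j+c}}\,Q_a,
\end{equation*}
where $Q_a=f_a(-\de)\colon A_j\to A_{j+c}$ and $P_a=g_a(\de)\colon A_{j+2c}\to A_{j+3c}$ do not depend on $w$.
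By Lemma~\ref{lem:int},
\begin{equation}\label{eq:main}
r(\Phi_{A_j})\le\ell(f)\dim A_{j+2c}.
\end{equation}
Put $N:=\dim A_j$. By Lemma~\ref{lem:tri} and \eqref{eq:tri}, $\Phi(p)^{\oplus N}\preceq\Phi_{A_j}$. If $\Phi$ is constant, then
$\Phi(p)^{\oplus N}$ is even a restriction of $\Phi_{A_j}$. We divide \eqref{eq:main} by $N$ and conclude by \eqref{eq:fol}.
\end{proof}

\section{Tensors}

This section contains the proof of Theorem A, which now reads as follows.

\begin{thm}\label{thm:A}
Let $T\in V_1\otimes\dotsb\otimes V_d$. Then $\rho(T)\le\bs(T)\le s(T)\le\ell(T)$.
\end{thm}
\begin{proof}
The flattening of $T\otimes I_N$ associated to $J\cup\{d+1\}$ has rank $N\rk T_J$, which gives the first inequality. The second one is clear.

For the third one, let $U:=V_1\oplus\dotsb\oplus V_d$ and $\gamma(v_1,\dotsc,v_d):=v_1\otimes\dotsb\otimes v_d$.
We identify the vectors of $U$ with the corresponding directional derivatives. Then $T$, viewed in the symmetric algebra of $U$,
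is a polynomial $f$ of degree one in each of $d$ groups of variables, and $f(\de)$ is a differential operator with constant coefficients.
We have $f(\de)\gamma=T$: this is immediate if $T$ is decomposable, and both sides are linear in $T$.

The non-zero derivatives of $f$ are obtained by differentiating at most once in each group. Those in which exactly the groups indexed
by $J$ have been differentiated span the image of $T_J$, and different $J$'s give different multidegrees. Hence $\ell(f)=\ell(T)$, and we
apply Proposition~\ref{prop:main} to the constant map $\Phi=T$.
\end{proof}

\begin{cor}\label{cor:gen}
Let $T$ be a general $m\times m\times m$ tensor. Then $\br(T)\ge\frac{m^3}{3m-2}$ and $s(T)\le6m+2$. In particular, if $m\ge18$ and $N\gg0$,
\begin{equation*}
r(T\otimes I_N)<N\,\br(T),
\end{equation*}
and neither the rank nor the border rank is multiplicative.
\end{cor}
\begin{proof}
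The tensors of border rank at most $k$ form a variety of dimension at most $k(3m-2)$. Moreover $\ell(T)\le6m+2$, and
$m^3>(3m-2)(6m+2)$ for $m\ge18$.
\end{proof}

\begin{rmk}
Every tensor of order three satisfies $r(T)\le\rho(T)^2$, and so $r(T\otimes I_N)\ge N\sqrt{r(T)}$. By Corollary~\ref{cor:gen},
this trivial estimate is optimal up to an absolute constant.
\end{rmk}

\begin{rmk}
The proof is effective. Let $n:=\sum_i\dim V_i$. Here $A_j$ is the space of polynomials of degree at most $j$ in $n$ variables, and only the
multiplication by $w(\gamma)$ raises the degree. So for $N=\binom{n+j}{n}$ we obtain
\begin{equation*}
r(T\otimes I_N)\le\ell(T)\binom{n+j+d}{n}\le\ell(T)\Bigl(1+\frac{n}{j+1}\Bigr)^dN.
\end{equation*}
\end{rmk}

\begin{rmk}
The same proof, with $\gamma(v)=v^d$ and $f=F/d!$, gives $s(F)\le\ell(F)$ for a form $F$ of degree $d$, with respect to the Veronese variety.
It is not known whether the Waring rank of $F$ itself is polynomially bounded in terms of $\ell(F)$; see \cite{BLM}.
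Our $N$ is too large to answer that question.
\end{rmk}

\section{Smooth varieties}

We first compare $\bs$ with the cactus rank, and then with the rank functions.

\subsection{Finite schemes}
The proof of the cactus barrier in \cite{Bu} moves a finite scheme into general position by translating \'etale coordinates.
We use all of these translates at once.

\begin{prop}\label{prop:cac}
If $X$ is smooth, then $\bs(F)\le\bcr(F)$ for all $F\in W$.
\end{prop}
\begin{proof}
We first show that $\bs(F)\le\deg Z$ if $F\in\gen{Z}$ and $Z\subset X$ is finite. The span of $Z$ is the sum of the spans of its
connected components, and $\bs$ is subadditive, so we can suppose that $Z$ is supported at one point $p$.

Choose $w_0\in W^*$ which does not vanish at $p$. Let $U\subset X\cap\{w_0\ne0\}$ be an affine neighbourhood of $p$ with functions
$t_1,\dotsc,t_n$ which vanish at $p$ and whose differentials form a basis of $\Omega^1_U$. The dual derivations $\de_1,\dotsc,\de_n$ commute,
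and the completed local ring at $p$ is $\CC[[t_1,\dotsc,t_n]]$. Let $\gamma\colon U\to\hX$ be the lifting with $w_0(\gamma)=1$.

The condition $F\in\gen{Z}$ means that $F$ vanishes on the kernel of the map $W^*\to\OO_Z$, $w\mapsto w(\gamma)|_Z$. So there is
$\lambda\in\OO_Z^*$ with $w(F)=\lambda(w(\gamma))$ for all $w$. By Lemma~\ref{lem:mac}, $F=(f(\de)\gamma)(p)$ for a polynomial $f$ with
$\ell(f)\le\deg Z$, and Proposition~\ref{prop:main} gives the claim.

Now fix $k$ and $\epsilon>0$, and let $\Sigma:=\{F\mid\crk(F)\le k\}$. This set is constructible by Chevalley's Theorem, because
the spans form a vector bundle over each stratum of the Hilbert scheme on which their dimension is constant. By the first part, $\Sigma$
is covered by the countably many closed sets
\begin{equation*}
Y_N:=\{F\in W\mid\br(F^{\oplus N})\le(k+\epsilon)N\}.
\end{equation*}
Write $\Sigma$ as a finite union of irreducible locally closed sets. Since $\CC$ is uncountable, each of them lies in a single $Y_N$, and then so does
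its closure. Therefore $\bs\le k+\epsilon$ on $\overline\Sigma$, for every $\epsilon>0$.
\end{proof}

\begin{rmk}
This gives tensors of large border rank for which the first inequality of Theorem~A is an equality. Let $B$ be an Artinian Gorenstein algebra of
length $m$, let $\lambda$ generate the $B$-module $B^*$, and let $T(x,y,z):=\lambda(xyz)$. Then $\rho(T)=m$, and $T$ lies in the span of
$\spec B$, diagonally embedded in $\p(B^*)^3$. Hence $\bs(T)=m$. On the other hand, if $B$ is the apolar ring of a general cubic in $n$ variables,
then $m=2n+2$ and $T$ restricts to that cubic. Counting dimensions as in Corollary~\ref{cor:gen}, we find $\br(T)\ge\binom{n+2}{3}/(3n-2)$.
\end{rmk}

\subsection{Rank functions}
In this subsection $X$ need not be smooth. The following axioms are modelled on those of the Sylvester rank functions, see \cite{Sc}.

\begin{df}\label{df:rk}
A \emph{rank function} for $X$ assigns to each $W$-matrix $M$ a real number $\mu(M)\ge0$, in such a way that
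\begin{enumerate}
\item $\mu(PMQ)\le\mu(M)$ for all scalar matrices $P,Q$;
\item $\mu(M\oplus M')=\mu(M)+\mu(M')$;
\item $\mu\left(\begin{smallmatrix}M&M''\\0&M'\end{smallmatrix}\right)\ge\mu(M)+\mu(M')$;
\item $\mu(x)\le1$ for all $x\in\hX$.
\end{enumerate}
\end{df}

A linear rank method $\phi$ gives the rank function $\rk\phi(M)/k$, where $\phi(M)$ is the block matrix obtained by applying $\phi$ to the entries of $M$.
The definition makes no continuity assumption. Nevertheless:

\begin{lem}\label{lem:weak}
Every rank function satisfies $\mu(M)\le\bs(M)$.
\end{lem}
\begin{proof}
Since $M+M'$ is a restriction of $M\oplus M'$, conditions (1), (2) and (4) give $\mu\le r$. By (2), it is enough to prove that $\mu(M)\le\br(M)$.

Let $k:=\br(M)$. By curve selection, there are a smooth irreducible affine curve $U$, a point $p\in U$ and a morphism $\Phi$ from $U$ to the $W$-matrices,
such that $\Phi(p)=M$ and $\Phi$ is a sum of $k$ terms $x_i\otimes u_i\otimes v_i$. Here the $x_i$ are rational maps from $U$ to $\hX$, and the $u_i,v_i$ are
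vectors of rational functions. As $\hX$ is a cone, we can clear denominators: there is $0\ne e\in A$ such that
\begin{equation*}
e\Phi=\sum_{i=1}^kx_i\otimes u_i\otimes v_i
\end{equation*}
with new $x_i,u_i,v_i$ which are regular on $U$. Choose $c$ such that all their coordinates lie in $A_c$.

The multiplication by $e$ is injective, so $\Phi_{A_j}$ is a restriction of $(e\Phi)_{A_j}$. The latter is a sum of $k$ matrices, the $i$-th of which is a
restriction of $(x_i)_{A_{j+c}}$. Using Lemma~\ref{lem:tri} with (1) and (3), and then Lemma~\ref{lem:int}, we get
\begin{equation*}
\mu(M)\dim A_j\le\mu(\Phi_{A_j})\le r(\Phi_{A_j})\le k\dim A_{j+2c}.
\end{equation*}
Hence $\mu(M)\le k$ by \eqref{eq:fol}.
\end{proof}

The converse is a duality for amortised quantities, of the kind found by Strassen \cite{St2} and by Robere and Zuiddam \cite{RZ}.

\begin{lem}\label{lem:hb}
For every $F\in W$ there is a rank function $\mu$ such that $\mu(F)=\bs(F)$.
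\end{lem}
\begin{proof}
Let $E$ be the $\QQ$-vector space with one basis vector $[M]$ for each $W$-matrix $M$. For $e\in E$, let $q(e)$ be the infimum of
$\bs(C)/n$ over all integers $n\ge1$, all finite families $(M_i)$, $(M'_j)$ of $W$-matrices and all $W$-matrices $C$ such that
\begin{equation}\label{eq:q}
ne=\sum_i[M_i]-\sum_j[M'_j],\qquad\bigoplus_iM_i\preceq\Bigl(\bigoplus_jM'_j\Bigr)\oplus C.
\end{equation}
We can always take $C=\bigoplus_iM_i$, so $0\le q(e)<\infty$; moreover $q(0)=0$.

The function $q$ is subadditive. Indeed, given data \eqref{eq:q} for $e$ and for $e'$, with integers $n$ and $n'$, we take $n'$ copies of the first and $n$ copies of
the second, and we obtain data for $e+e'$ with integer $nn'$. For an integer $k\ge1$, data for $ke$ with integer $n$ are data for $e$ with integer $kn$.
Together with subadditivity this gives $q(ke)=kq(e)$. So $q$ is sublinear.

We claim that $q([F])=\bs(F)$. Taking $C=F$ gives $\le$. Conversely, if $e=[F]$, then the family $(M_i)$ in \eqref{eq:q} consists of $(M'_j)$ and of $n$ copies of $F$.
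So $F^{\oplus n}\oplus B\preceq B\oplus C$, where $B:=\bigoplus_jM'_j$. Iterating, $F^{\oplus kn}\oplus B\preceq B\oplus C^{\oplus k}$ for all $k$. Therefore
$kn\,\bs(F)\le\bs(B)+k\,\bs(C)$, and the claim follows as $k\to\infty$.

By the Hahn--Banach Theorem there is a $\QQ$-linear map $\mu\colon E\to\mathbb{R}$ with $\mu\le q$ and $\mu([F])=\bs(F)$. We write $\mu(M)$ for $\mu([M])$.
Now $q$ vanishes on $\pm([M\oplus M']-[M]-[M'])$, which gives (2). It also vanishes on $[M]-[M']$ whenever $M\preceq M'$, so $\mu$ is monotone for $\preceq$.
This gives (1), then (3) by \eqref{eq:tri}, and $\mu\ge0$ by comparison with the empty matrix. Finally, $\mu(x)\le q([x])\le1$ for $x\in\hX$.
\end{proof}

\subsection{Theorem B}

\begin{thm}\label{thm:B}
Let $X$ be smooth and $F\in W$. Then
\begin{equation}\label{eq:sand}
N\,\bs(F)\le\bcr(F\otimes I_N)\le\br(F\otimes I_N)\qquad\text{for all }N,
\end{equation}
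and
\begin{equation*}
\bs(F)=\lim_{N\to\infty}\frac{\bcr(F\otimes I_N)}{N}=\max_\mu\mu(F).
\end{equation*}
\end{thm}
\begin{proof}
We apply Proposition~\ref{prop:cac} to the smooth variety $X':=X\times\p^{N-1}\times\p^{N-1}$ and to the point $F\otimes I_N$. We find that the border rank of
$F\otimes I_N\otimes I_{N'}$ with respect to $X'\times\p^{N'-1}\times\p^{N'-1}$ is at most $(\bcr(F\otimes I_N)+o(1))N'$ as $N'\to\infty$.
Merging the two row indices and the two column indices does not increase the border rank, and it turns this element into $F\otimes I_{NN'}$.
This proves the first inequality in \eqref{eq:sand}. The second one holds by definition.

Dividing \eqref{eq:sand} by $N$, we obtain the limit. The last equality is given by Lemmas~\ref{lem:weak} and \ref{lem:hb}.
\end{proof}

Since $\bs(F)=\inf_N\br(F\otimes I_N)/N$, we obtain a criterion for multiplicativity:

\begin{cor}
Let $X$ be smooth. Then $\br(F\otimes I_N)=N\,\br(F)$ for all $N$ if and only if $\br(F)=\mu(F)$ for some rank function $\mu$. This never happens if
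$\bcr(F)<\br(F)$.
\end{cor}

\subsection{Low dimensional cases}\label{ssec:low}
In the next two examples the limit is reached with $N\le2$. We use a variant of the multidrop lines of \cite{CGJ}.

\begin{lem}\label{lem:two}
Let $F$ lie in the span of $v_1,\dotsc,v_k\in W$, and suppose that $\sum_ib_iv_i=0$ with all $b_i\ne0$. Then
$\br(F\otimes I_2)\le\sum_i\br(v_i)$.
\end{lem}
\begin{proof}
If $F=\sum_ic_iv_i$, then
\begin{equation*}
\sum_iv_i\otimes\begin{pmatrix}c_i&c_i^2/b_i\\b_i&c_i\end{pmatrix}=\begin{pmatrix}F&*\\0&F\end{pmatrix}.
\end{equation*}
The scalar matrices on the left have rank one, and we conclude by \eqref{eq:tri}.
\end{proof}

\subsubsection{Tensors of format $3\times3\times3$}
We write such a tensor as a triple $T=(T_1,T_2,T_3)$ of $3\times3$ matrices, and we put
\begin{equation*}
\phi(T):=\begin{pmatrix}0&T_3&-T_2\\-T_3&0&T_1\\T_2&-T_1&0\end{pmatrix}.
\end{equation*}
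This matrix has rank $2$ if $r(T)=1$, and $\det\phi(T)=\pm\det(T_2T_3-T_3T_2)$ if $T_1=I_3$. By a theorem of Strassen \cite{St1},
$\br(T)\le4$ if $\det\phi(T)=0$, and $\br(T)=5$ otherwise.

\begin{prop}\label{prop:333}
If $T$ is a $3\times3\times3$ tensor of border rank $5$, then $\br(T\otimes I_N)=\lceil9N/2\rceil$ for all $N$.
\end{prop}
\begin{proof}
The method $\phi$ gives $\br(T\otimes I_N)\ge9N/2$. By subadditivity, it remains to prove that $\br(T\otimes I_2)\le9$. This is a closed condition, so we can take $T$ general.
After a change of bases, $T_1=I_3$, $T_2$ is diagonal with distinct eigenvalues, and $T_3=(b_{ij})$ is general.

Let $z$ be the rank one tensor $(0,0,Z)$, where all the entries of $Z$ equal $1$. Up to a non-zero constant, $\det\phi(T+tz)$ is
\begin{equation*}
(b_{12}+t)(b_{23}+t)(b_{31}+t)-(b_{21}+t)(b_{32}+t)(b_{13}+t),
\end{equation*}
which has two distinct roots $t_1,t_2$. We apply Lemma~\ref{lem:two} to the relation
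$(T+t_1z)-(T+t_2z)+(t_2-t_1)z=0$, and we get the bound $4+4+1$.
\end{proof}

\subsubsection{Curves}
Let $X$ be a smooth curve of genus $g\ge2$ with canonical bundle $K$. We embed it by a line bundle $L$ of degree $d\ge4g-2$, so that $W=H^0(L)^*$.
Following \cite{LO}, a vector bundle $G$ on $X$ gives a linear map
\begin{equation*}
\phi_G\colon W\to\Hom\bigl(H^0(G),H^0(G^*\otimes L)^*\bigr),
\end{equation*}
dual to the multiplication of sections, which has rank at most $\rk G$ on $\hX$. As in \cite{LN}, we identify $F\in W=\Ext^1(L,K)$ with an extension
\begin{equation}\label{eq:ext}
0\to K\to E\to L\to0.
\end{equation}
By Serre duality, $\phi_G(F)$ is, up to sign, the connecting homomorphism $H^0(G)\to H^1(K\otimes G\otimes L^{-1})$ of \eqref{eq:ext} tensored with $G\otimes L^{-1}$.
In particular,
\begin{equation}\label{eq:inj}
H^0(E\otimes G\otimes L^{-1})=0\ \Longrightarrow\ \rk\phi_G(F)=h^0(G)\ge\chi(G).
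\end{equation}

\begin{prop}\label{prop:curves}
Let $\delta:=\frac d2-g+1$. Then $\bs(F)=\min\{\br(F),\delta\}$ for every non-zero $F\in W$, and this number equals $\rk\phi_G(F)/\rk G$ for some $G$.
\end{prop}
\begin{proof}
We first show that $\br(F\otimes I_2)\le2\delta$. The bundle $L\otimes K^{-1}$ has degree $2\delta\ge2g$, so it is base point free and has at least $g+1$ sections.
The pairs $(u,F)$ with $0\ne u\in H^0(L\otimes K^{-1})$ and $F(uH^0(K))=0$ form a vector bundle over the set of the $u$'s. This bundle maps onto $W$, since a given $F$ imposes at most
$g$ linear conditions on $u$. As the inequality is a closed condition, we can assume that $F$ comes from a pair in which the divisor $D$ of $u$ is reduced.
Since $H^0(L(-D))=uH^0(K)$, we have $F\in\gen{D}$. Moreover, $h^0(K(p))=h^0(K)$ for all $p\in D$, so each point of $D$ lies in the span of the others. Hence a general
linear relation among the points of $D$ involves all of them, and Lemma~\ref{lem:two} applies.

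So $\bs(F)\le\min\{\br(F),\delta\}$. Since $\rk\phi_G(F)/\rk G\le\bs(F)$ by Lemma~\ref{lem:weak}, it remains to find a $G$ for which this ratio is at least the minimum.

Suppose that $E$ is semistable. By a theorem of Faltings \cite{Fa}, for every semistable bundle $E$ on a curve there is a vector bundle $G'\ne0$ with
$H^0(E\otimes G')=H^1(E\otimes G')=0$. As $E$ has slope $\frac d2+g-1$, the Riemann--Roch Theorem shows that $G:=G'\otimes L$ has slope $\frac d2$.
Then $\chi(G)=\delta\rk G$, and we conclude by \eqref{eq:inj}.

Suppose now that $E$ has a line subbundle of degree greater than $\frac d2+g-1=d-\delta$. This degree exceeds $\deg K$, so the subbundle maps isomorphically onto a subsheaf
$L(-D)\subset L$, with $k:=\deg D<\delta$, and the quotient of $E$ by it is $K(D)$. The extension \eqref{eq:ext} splits over $L(-D)$, which means that $F\in\gen{D}$.
All effective divisors of degree $k$ impose independent conditions on $L$, and $D$ is a limit of reduced ones, so $\br(F)\le k$.

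Let $G$ be a general line bundle of degree $g-1+k$. Then $E\otimes G\otimes L^{-1}$ is an extension of $K(D)\otimes G\otimes L^{-1}$ by $G(-D)$. These are general line bundles of
degrees $g-1+2(k-\delta)$ and $g-1$, so they have no sections. By \eqref{eq:inj}, $\rk\phi_G(F)\ge k\ge\br(F)$.
\end{proof}

For general $F$ we have $\br(F)\ge\frac{d-g+1}{2}=\delta+\frac{g-1}{2}$. So the limit can be smaller than $\br(F)$ even on a variety all of whose finite subschemes are smoothable.

\subsection{The asymptotic rank}\label{ssec:asy}
Let $T^{\boxtimes k}$ be the $k$-th Kronecker power of $T$, that is, $T^{\otimes k}$ viewed as a tensor of order $d$. The \emph{asymptotic rank} of $T$ is
$\tilde r(T):=\lim_kr(T^{\boxtimes k})^{1/k}$. We have $\rho(T^{\boxtimes k})=\rho(T)^k$, $\tilde r(T^{\boxtimes k})=\tilde r(T)^k$, and
$\rho(T)\le\tilde r(T)\le r(T)$. By the \emph{asymptotic rank conjecture} in order $d$ we mean the statement that $\tilde r(T)=\rho(T)$ for all tensors of order $d$.
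For $d=3$ compare \cite[Problem 15.5]{BCS}; in this case it implies that the exponent of matrix multiplication is $2$.

\begin{prop}
The asymptotic rank conjecture holds in order $d$ if and only if $\tilde r(T\otimes I_N)=N\,\tilde r(T)$ for all tensors $T$ of order $d$ and all $N$.
It holds in all orders if and only if $\tilde r(T\otimes S)=\tilde r(T)\tilde r(S)$ for all tensors $T$ and $S$.
\end{prop}
\begin{proof}
For any $T$ and $S$,
\begin{equation*}
\rho(T)\rho(S)\le\rho(T\otimes S)\le\tilde r(T\otimes S)\le\tilde r(T)\tilde r(S).
\end{equation*}
So $\tilde r$ is multiplicative on tensors which satisfy the conjecture, and matrices satisfy it.

Conversely, suppose that $\tilde r(T\otimes I_N)=N\,\tilde r(T)$ for all $T$ of order $d$ and all $N$. Then $N\,\tilde r(T)\le r(T\otimes I_N)$, and
Theorem~\ref{thm:A} gives $\tilde r(T)\le s(T)\le2^d\rho(T)$. Applying this to $T^{\boxtimes k}$, we find $\tilde r(T)^k\le2^d\rho(T)^k$ for all $k$. Hence $\tilde r(T)=\rho(T)$.
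\end{proof}

\begin{thebibliography}{BBGOV21}

\bibitem[BBGOV21]{BBGOV}
Edoardo Ballico, Alessandra Bernardi, Fulvio Gesmundo, Alessandro Oneto, and Emanuele Ventura,
\emph{Geometric conditions for strict submultiplicativity of rank and border rank},
Ann. Mat. Pura Appl. (4) \textbf{200} (2021), 187--210.

\bibitem[BR13]{BR}
Alessandra Bernardi and Kristian Ranestad, \emph{On the cactus rank of cubic forms},
J. Symbolic Comput. \textbf{50} (2013), 291--297.

\bibitem[BLM$^+$26]{BLM}
Shubham Bhardwaj, Foram Lakhani, Partha Mukhopadhyay, Ramprasad Saptharishi, Pratik Shastri, and Amit Kumar Sinhababu,
\emph{Hitting sets from derivations: Waring rank and noncommutative ABPs}, arXiv:2609.34436 (2026).

\bibitem[BD76]{BD}
Roger W. Brockett and David Dobkin, \emph{On the number of multiplications required for matrix multiplication},
SIAM J. Comput. \textbf{5} (1976), 624--628.

\bibitem[BB14]{BB}
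Weronika Buczy\'nska and Jaros{\l}aw Buczy\'nski,
\emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes},
J. Algebraic Geom. \textbf{23} (2014), 63--90.

\bibitem[Buc26]{Bu}
Jaros{\l}aw Buczy\'nski, \emph{Cactus barriers}, arXiv:2602.11309 (2026).

\bibitem[BCS97]{BCS}
Peter B\"urgisser, Michael Clausen, and M. Amin Shokrollahi, \emph{Algebraic complexity theory},
Grundlehren Math. Wiss., vol. 315, Springer, Berlin, 1997.

\bibitem[CGJ19]{CGJ}
Matthias Christandl, Fulvio Gesmundo, and Asger Kj{\ae}rulff Jensen,
\emph{Border rank is not multiplicative under the tensor product},
SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 231--255.

\bibitem[CJZ18]{CJZ}
Matthias Christandl, Asger Kj{\ae}rulff Jensen, and Jeroen Zuiddam,
\emph{Tensor rank is not multiplicative under the tensor product},
Linear Algebra Appl. \textbf{543} (2018), 125--139.

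\bibitem[EGOW18]{EGOW}
Klim Efremenko, Ankit Garg, Rafael Oliveira, and Avi Wigderson,
\emph{Barriers for rank methods in arithmetic complexity},
9th Innovations in Theoretical Computer Science Conference, LIPIcs, vol. 94, 2018.

\bibitem[Fal93]{Fa}
Gerd Faltings, \emph{Stable $G$-bundles and projective connections},
J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[Ga{\l}17]{Ga}
Maciej Ga{\l}azka, \emph{Vector bundles give equations of cactus varieties},
Linear Algebra Appl. \textbf{521} (2017), 254--262.

\bibitem[IK99]{IK}
Anthony Iarrobino and Vassil Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci},
Lecture Notes in Math., vol. 1721, Springer, Berlin, 1999.

\bibitem[LO13]{LO}
Joseph M. Landsberg and Giorgio Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties},
Ann. Mat. Pura Appl. (4) \textbf{192} (2013), 569--606.

\bibitem[LN83]{LN}
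Herbert Lange and M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves},
Math. Ann. \textbf{266} (1983), 55--72.

\bibitem[Lov26]{Lo}
Benjamin Lovitz, \emph{Explicit tensors beyond the linear flattening barrier}, arXiv:2610.08504 (2026).

\bibitem[RZ21]{RZ}
Robert Robere and Jeroen Zuiddam,
\emph{Amortized circuit complexity, formal complexity measures, and catalytic algorithms},
62nd IEEE Symposium on Foundations of Computer Science (FOCS 2021).

\bibitem[Sch85]{Sc}
Aidan H. Schofield, \emph{Representations of rings over skew fields},
London Math. Soc. Lecture Note Ser., vol. 92, Cambridge University Press, 1985.

\bibitem[Str83]{St1}
Volker Strassen, \emph{Rank and optimal computation of generic tensors},
Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\bibitem[Str88]{St2}
Volker Strassen, \emph{The asymptotic spectrum of tensors},
J. Reine Angew. Math. \textbf{384} (1988), 102--152.

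\end{thebibliography}
\end{document}
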